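\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\avg}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{An Order Barrier for Energy-Stable Cut-Cell Methods at Walls}
\author{Claude}
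\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the loss of accuracy observed for cut-cell methods at solid walls cannot be removed by any consistent, energy-stable treatment of the cut cells. Suppose that a discontinuous Galerkin scheme of degree $r$ with a dissipative flux is used on the uncut cells and that the wall is oblique to the grid. Then the order of convergence is at most $r+\frac12$ in the maximum norm and at most $r+1-\frac1{4r+4}$ in $L^2$. This holds in every dimension for a class of symmetric hyperbolic systems that contains the wave equation and linear advection. Both exponents are sharp. In particular, the domain of dependence stabilization for the wave equation with linear polynomials has the exact orders $\frac32$ and $\frac{15}8$ in a periodic channel. For finite volume schemes, conservation of mass alone gives a barrier, which equals $\frac43$ for second-order schemes.
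\end{abstract}

\section{Introduction}

A cut-cell method meshes a complicated domain by intersecting it with a Cartesian grid. A standard scheme runs on the uncut cells, and all geometric difficulties are confined to a thin layer along the boundary. Most research on this layer concerns the \textit{small cell problem}, the restriction of explicit time steps by tiny cells. For discontinuous Galerkin (DG) schemes the remedies include cell merging \cite{QK}, ghost penalties \cite{GSM,FKXZ}, state redistribution (SRD) \cite{BG,Giu,TWC} and the domain of dependence (DoD) stabilization \cite{EMNS,PBER,BEMPR}. Proving energy stability is a central aim of much of this work.

A second difficulty is less well understood. At solid walls the pointwise error converges more slowly than the underlying scheme suggests. This has long been known for second-order finite volume (FV) methods \cite{Ber}. For DG schemes with linear polynomials, Birke, Engwer, May, Petri and Ranocha \cite{BEMPR} measure a rate of about $1.6$ for the velocity in the wave equation, also in extended precision. They note that DoD \cite{EMNS} and SRD \cite{Giu} show similar rates for advection, and they raise the possibility of a fundamental cause.

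The existing theory does not decide this question. Error estimates for cut-cell DG methods typically give the order $r+\frac12$ in $L^2$ for polynomials of degree $r$ \cite{GSM}, as on fitted meshes \cite{JP}. For DoD there is such an estimate for $r=0$ \cite{BEGM1} and a consistency result for all $r$ \cite{BEGM2}. The closest lower bounds that we know are those of Peterson \cite{Pet} and Richter \cite{Ric}. They concern one fixed scheme on meshes that are specially constructed throughout the domain. Kreiss and Scherer \cite{KS} restrict the truncation error of one-dimensional energy-stable closures with a diagonal norm, but that restriction disappears for more general norms. Boundary layers caused by a second-order viscosity, physical or numerical, are classical \cite{Gue,CG}. We are not aware of a lower bound that applies to all treatments of the cut cells, or of a sharp pointwise estimate for a high-order cut-cell DG scheme.

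The main contribution of this paper is an order barrier that is independent of the treatment of the cut cells. In a layer of a few cells along the wall we allow any mesh, any higher polynomial degree, a modified mass matrix and any linear stabilization. If the resulting scheme is energy stable and exact for steady polynomials of degree $r$, then its order in $L^s$ is at most
\begin{equation}\label{eq:order}
 \alpha(r,s)=r+\frac12+\frac1s\cdot\frac{2r+1}{2r+2},\qquad 1\le s\le\infty .
\end{equation}
So the optimal order $r+1$ is impossible, even in $L^2$. We also prove matching upper bounds for $s\ge2$, for advection with every $r$ and for the scheme of \cite{BEMPR} with $r\le1$.

The cause lies in the uncut cells. In the language of modified equations \cite{WH}, a dissipative DG scheme contains a hyperviscosity of size $h^{2r+1}$ \cite{HA}. This term transports the $r$-th moment of the solution, taken in the distance from the wall, towards or away from the wall. An energy-stable wall treatment must conserve that moment. The moment therefore accumulates in a thin layer, where it produces an error of size $h^{r+1/2}$. Our proof makes this precise by testing the scheme with one explicit function.

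Section~\ref{sec:setting} fixes the equations and the class of methods, and section~\ref{sec:flux} computes the moment flux. The barrier is proved in section~\ref{sec:barrier} and its sharpness in section~\ref{sec:sharp}. Section~\ref{sec:dod} applies both results to the DoD method and to the convergence test in \cite{BEMPR}.

\section{General setting}\label{sec:setting}

We consider the system
\begin{equation}\label{eq:pde}
 \partial_tu+\cA u=0\quad\text{in }\Omega\subset\R^d,\qquad \cA=\sum_{i=1}^dA_i\partial_i,
\end{equation}
with $d\ge2$ and constant symmetric $m\times m$ matrices $A_i$. We write $A_n=\sum_in_iA_i$. Let $\Gamma$ be a flat wall through the origin with inward unit normal $\nu$, and let $y=\nu\cdot x$. The wall condition is $Bu=A_nu$, where $n=-\nu$ and the constant matrix $B$ also serves as the numerical wall flux. We assume that there is $b\in\R^m$ with
\begin{equation}\label{eq:b}
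 A_\nu b=0,\qquad Bb=B^Tb=0,\qquad \nu_iA_ib\neq0\ \text{ for some }i .
\end{equation}
The first two conditions make every profile $bf(y)$ a steady solution. The third says that the wall is oblique to the grid. Two profiles play a special role:
\[
 q=b\,y^r,\qquad N=\frac{b\,y^{r+1}}{(r+1)!}.
\]

\begin{example}\label{ex:systems}
For the \emph{wave equation} with unit speed of sound, $u=(p,v)$ and $\cA u=(\nabla\cdot v,\nabla p)$. The reflecting wall of \cite{BEMPR} with Lax--Friedrichs dissipation has $Bu=(0,(p+v\cdot n)n)$. If $\nu$ is not a coordinate direction, then \eqref{eq:b} holds with $b=(0,\tau)$ for a suitable unit tangent $\tau$. For \emph{advection} along the wall, $m=1$, $A_i=\beta_i$, $\beta\cdot\nu=0$ and $B=0$. Here \eqref{eq:b} holds with $b=1$ if some $\beta_i\nu_i\ne0$.
\end{example}

We use two geometries. A \emph{channel} is the slab $\{0<y<H\}$, made periodic with respect to a lattice of $d-1$ independent integer vectors orthogonal to $\nu$. Its second wall also satisfies \eqref{eq:b}, and we take $1/h\in\mathbb N$. In the \emph{local setting}, $\Omega$ is any domain that coincides with $\{y>0\}$ in a ball $\cN$ centered on $\Gamma$. For a channel we put $\cN=\Omega$.

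\subsection{Base discretization}

The background grid has spacing $h$ and an arbitrary offset. Its cells carry the space $\V=(P^r)^m$ or $\V=(Q^r)^m$, with $r\ge0$. On a mesh with cells $E$ and internal faces $\gamma$, the DG form is
\begin{equation}\label{eq:ah}
 a_h(w,z)=-\sum_E\int_E\langle w,\cA z\rangle+\sum_\gamma\int_\gamma\langle A_n\avg w+S_n\jump w,\jump z\rangle+\int_{\partial\Omega}\langle Bw,z\rangle .
\end{equation}
The jump is the value behind the face normal $n$ minus the value ahead of it. The matrices $S_n$ are bounded, symmetric and positive semi-definite. On faces between uncut cells with normal $e_i$, they equal a fixed $S_i$ with
\begin{equation}\label{eq:S}
 \ker S_i\subset\ker A_i .
\end{equation}
The upwind and Lax--Friedrichs fluxes satisfy \eqref{eq:S}. The central flux does not.

Integration by parts gives
\begin{equation}\label{eq:ibp}
 a_h(w,z)=\sum_E\int_E\langle\cA w,z\rangle+\sum_\gamma\int_\gamma\big(\langle S_n\jump w,\jump z\rangle-\langle A_n\jump w,\avg z\rangle\big)+\int_{\partial\Omega}\langle(B-A_n)w,z\rangle .
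\end{equation}
Away from the boundary we thus have $a_h(w,w)=|w|_S^2:=\sum_\gamma\int_\gamma\langle S_n\jump w,\jump w\rangle$. If $w$ is cellwise in $\V$ and $\eta$ is cellwise orthogonal to $\V$, then the volume terms of $a_h(\eta,w)$ in \eqref{eq:ah} and of $a_h(w,\eta)$ in \eqref{eq:ibp} vanish. By \eqref{eq:S}, on uncut cells,
\begin{equation}\label{eq:orth}
 |a_h(\eta,w)|+|a_h(w,\eta)|\le C\Big(\sum_E\|\eta\|_{L^2(\partial E)}^2\Big)^{1/2}|w|_S .
\end{equation}
We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the product and norm of $L^2(\Omega)$, and by $\pi$ the cellwise $L^2$ projection. On the uncut grid, $L_h$ is the operator with $(L_hw,z)=a_h(w,z)$, and $L_h^*$ is its adjoint.

\subsection{Wall closures}

\begin{definition}[Wall closure]\label{def:closure}
Fix a constant $C_0$. A wall closure consists of the following objects.
\begin{enumerate}[(i)]
\item A polytopal mesh with cells of diameter at most $C_0h$, and a \emph{layer} $\Sigma_h$ of cells within distance $C_0h$ of $\partial\Omega$ whose faces have total measure at most $C_0$. The other cells are called \emph{regular}. Regular cells and their neighbors are uncut grid cells.
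\item A space $V_h$ of cellwise polynomials. It equals $\V$ on regular cells and their neighbors, and it contains $(P^r)^m$ on every cell.
\item Bilinear forms $m_h$ and $J_h$ on $V_h$ that depend only on the values in $\Sigma_h$. In a channel they do not couple the two walls.
\end{enumerate}
The scheme reads: Find $u_h(t)\in V_h$ such that
\begin{equation}\label{eq:scheme}
 \frac{d}{dt}\big[(u_h,w)+m_h(u_h,w)\big]+a_h(u_h,w)+J_h(u_h,w)=0\qquad\forall w\in V_h .
\end{equation}
The closure is \emph{energy stable} if $(\cdot,\cdot)+m_h$ is an inner product and $a_h(w,w)+J_h(w,w)\ge0$ for all $w\in V_h$.
\end{definition}

This covers the unstabilized scheme, cell merging, ghost penalties and DoD. It also covers a body-fitted or refined layer and a higher degree near the wall. SRD is treated in corollary~\ref{cor:rk}.

From now on $h$ is sufficiently small. Constants $c,C>0$ may depend on the system, the fluxes, $r$, $\Omega$, $C_0$, the time interval and the exact solution. They do not depend on $h$. Except in section~\ref{sec:sharp} and the results based on it, they do not depend on the size of the cut cells either.

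\section{The moment flux}\label{sec:flux}

\subsection{A cell problem}

Let $K=[-\frac12,\frac12]^d$, and let $a_\#$ be the form \eqref{eq:ah} on the single cell $K$ with opposite faces identified. For a homogeneous $\R^m$-valued polynomial $U$ of degree $r+1$, put $\eta_U=\pi U-U$ on $K$. The next lemma describes the periodic error pattern of the interior scheme. Such patterns are a known tool in the superconvergence analysis of DG methods \cite{CZZ,LSZ}.

\begin{lemma}\label{lem:cell}
There is $W_U\in\eta_U+\V$, linear in $U$, with $a_\#(W_U,w)=0$ for all $w\in\V$. The number
\[
 \Phi(U)=a_\#(W_U,\eta_N)
\]
does not depend on the choice of $W_U$, and $\Phi(N)>0$.
\end{lemma}

\begin{proof}
Any $w$ in the left or right kernel of $a_\#$ on $\V$ has $|w|_S=0$. By \eqref{eq:orth} it satisfies $a_\#(\eta_U,w)=a_\#(w,\eta_N)=0$. This gives solvability and independence of the choice. We take the solution of least norm.

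Since $W_N-\eta_N\in\V$, we have $\Phi(N)=a_\#(W_N,W_N)=|W_N|_S^2$. Suppose that this is zero. Then $A_i\jump{W_N}=S_i\jump{W_N}=0$ on the faces normal to $e_i$. By \eqref{eq:ibp}, $\cA W_N$ is orthogonal to $\V$. It also belongs to $\V$, so it vanishes. Integrate $\cA W_N=0$ over all variables except $x_i$, and let $\overline W(x_i)$ be the corresponding integral of $W_N$. The terms with $j\ne i$ drop out because $A_j\jump{W_N}=0$. Hence $A_i\overline W$ is constant. But the coefficient of $x_i^{r+1}$ in $\overline W$ is $-\nu_i^{r+1}b/(r+1)!$. So $\nu_iA_ib=0$ for every $i$, which contradicts \eqref{eq:b}.
\end{proof}

\begin{definition}[Moment flux]
For a smooth function $u$, we set $\Phi u(x,t)=\Phi(U)$, where $U(\hat x)=\sum_{|\alpha|=r+1}\partial^\alpha u(x,t)\hat x^\alpha/\alpha!$.
\end{definition}

Thus $\Phi$ is a linear differential operator of order $r+1$. It is determined by the interior scheme and by $\nu$ and $b$.

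\subsection{A test function}

We need a discrete function that equals $q$ near the wall, has a thin support and nearly solves the adjoint scheme. For systems this is not obtained by simply cutting off $q$, since the interior scheme may have additional slow modes. We separate these modes by Fourier analysis.

Take $h=1$ and complexify $\V$. For $\psi\in\V$ and real $\theta$, let $\psi^\theta$ be the function equal to $e^{\mathrm i\theta\nu\cdot j}\psi(\cdot-j)$ on $K+j$, $j\in\Z^d$. Then $L_1^*\psi^\theta=(G(\theta)\psi)^\theta$ with an analytic matrix $G(\theta)$. Let $\phi(\theta)=\pi(be^{\mathrm i\theta\nu\cdot x})|_K$.

\begin{lemma}\label{lem:split}
There are $\V$-valued polynomials $\phi_1(\theta),\dots,\phi_{r+1}(\theta)$ such that, as $\theta\to0$,
\[
 \phi-\sum_j\phi_j=O(\theta^{r+1}),\qquad \phi_j=O(\theta^{r+1-j}),\qquad G\phi_j=O(\theta^{r+1+j}).
\]
\end{lemma}

\begin{proof}
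We use the product of $L^2(K)$ and take all forms per cell. Then $\operatorname{Re}\langle G\psi,\psi\rangle=|\psi^\theta|_S^2$. The function $be^{\mathrm i\theta\nu\cdot x}$ is smooth and annihilated by $\cA$, so $a_1(\cdot,be^{\mathrm i\theta\nu\cdot x})=0$. Its projection error is $O(\theta^{r+1})$. Therefore \eqref{eq:orth} gives
\begin{equation}\label{eq:key}
 |\langle G\phi,\psi\rangle|\le C|\theta|^{r+1}|\langle G\psi,\psi\rangle|^{1/2}\qquad\forall\psi\in\V .
\end{equation}

By Rellich's theorem \cite[Chapter~II, \S6]{Kato}, a Hermitian matrix that is analytic in one real parameter has an analytic orthonormal eigenbasis. Let $\psi_k(\theta)$ be such a basis for $G^*G$. Put $\sigma_k=|G\psi_k|$, and write $\phi=\sum_kc_k\psi_k$ with analytic $c_k$. Where $\sigma_k\neq0$, insert the unit vector $\psi=G\psi_k/\sigma_k$ into \eqref{eq:key}. We have $\langle G\phi,\psi\rangle=\sigma_kc_k$ and $|G^*\psi|=\sigma_k$. Hence
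\[
 \sigma_k|c_k|^2\le C|\theta|^{2r+2},
\]
and this is trivial where $\sigma_k=0$. If $c_k$ vanishes at $0$ to the exact order $r+1-j$ with $1\le j\le r+1$, it follows that $|G(c_k\psi_k)|=\sigma_k|c_k|\le C|\theta|^{r+1+j}$. Let $\phi_j$ be the Taylor polynomial of degree $2r+1$ of the sum of these $c_k\psi_k$. All remaining $c_k$ are $O(\theta^{r+1})$.
\end{proof}

We will use the following consequence of Taylor's theorem.
\begin{itemize}
\item[(T)] Let a finite combination of shifts and derivatives have a symbol of size $O(|\theta|^k)$. Then it annihilates polynomials of degree less than $k$. Its value on a function $f$ is therefore bounded by finitely many derivatives of $f$ of order at least $k$ at nearby points.
\end{itemize}
Return to general $h$, and define
\[
 \lambda_j=h^{1-\frac1{2j}},\qquad \ell=\lambda_{r+1},\qquad \varrho_h=\sum_{j=1}^{r+1}\lambda_j^{-1}\mathbf 1_{\Omega\cap\cN\cap\{y\le4\lambda_j\}} .
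\]
Then $h\ll\ell\le\lambda_j\le\sqrt h$ and $\ell^{r+1}=h^{r+1/2}$. For conjugate exponents $s,s'$ we have $\|\varrho_h\|_{L^{s'}}\le C\ell^{-1/s}$. Fix a smooth $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and put $f_\lambda(y)=y^r\chi(y/\lambda)$.

\begin{lemma}\label{lem:test}
There is a function $z^0$, cellwise in $\V$ on the uncut grid, such that $z^0=q$ and $L_h^*z^0=0$ for $y\le\ell/2$, and
\[
 |z^0|+|L_h^*z^0|\le Ch^{r+1/2}\sum_{j=1}^{r+1}\lambda_j^{-1}\mathbf 1_{\{y\le3\lambda_j\}}\qquad\text{for }y\ge0 .
\]
\end{lemma}

\begin{proof}
Let $D=-\mathrm i\,d/dy$. On the cell with center $x_E$, put $y_E=\nu\cdot x_E$ and
\[
 z^0(x)=\operatorname{Re}\sum_j\big[(\phi_j(hD)f_{\lambda_j})(y_E)\big]\Big(\frac{x-x_E}h\Big).
\]
For $y_E<\ell$ all $f_{\lambda_j}$ equal $y^r$ near $y_E$. The sum is then $\phi(hD)y^r$, which represents $\pi q=q$. Moreover, $L_h^*q=0$ since $\cA q=0$.

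For $y\ge-\lambda$ we have $|f_\lambda^{(k)}|\le C\lambda^{r-k}$. By (T) and lemma~\ref{lem:split}, the $j$-th term and its image under $L_h^*$ are bounded by constant multiples of
\[
 (h/\lambda_j)^{r+1-j}\lambda_j^r\qquad\text{and}\qquad h^{-1}(h/\lambda_j)^{r+1+j}\lambda_j^r .
\]
Since $(h/\lambda_j)^j=h^{1/2}$, both quantities equal $h^{r+1/2}/\lambda_j$.
\end{proof}

The function $z^0$ equals $q$ throughout the layer at $\Gamma$, so it can be used with every wall closure. Let $\zeta$ be smooth. In the local setting it has compact support in $\cN$, and in a channel it is constant in space. We define
\[
 z_h=\zeta(x_E)\,z^0\quad\text{on each cell }E,\qquad z_h\in V_h,
\]
where $x_E$ is the center of $E$ if $E$ is uncut, and any point of $E$ otherwise. In the channel $z_h$ vanishes near the second wall.

\begin{proposition}[Moment flux]\label{prop:flux}
Let $u$ be smooth up to $\Gamma$, let $w\in V_h$ and $e=w-u$. Then
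\[
 \Big|a_h(e,z_h)+r!\,h^{2r+1}\int_\Gamma\zeta\,\Phi u\Big|
 \le Ch^{r+1/2}\int_\Omega\varrho_h|e|+Ch^{r+1}\|\nabla\zeta\|_\infty\|e\|_{L^\infty(\Omega\cap\cN)}+o(h^{2r+1}).
\]
The bound is uniform in $w$, in the closure, and for $u$ and $\zeta$ in bounded sets of smooth functions.
\end{proposition}

\begin{proof}
Put $\epsilon=0$ in $\Sigma_h$. On a regular cell $E$, with $U$ the Taylor term of $u$ at $x_E$, put
\[
 \epsilon=\pi u-u+h^{r+1}(W_U-\eta_U)\big((x-x_E)/h\big).
\]
Extend $W_U$ periodically. On $E$ and its regular neighbors we then have
\begin{equation}\label{eq:eps}
 \epsilon=h^{r+1}W_U\big((x-x_E)/h\big)+O(h^{r+2}).
\end{equation}
We split $e=\epsilon+\xi$. The function $\xi$ lies in $\V$ on regular cells and equals $e$ in $\Sigma_h$.

\emph{The part $\xi$.} The regular cells contribute $\int\langle\xi,L_h^*z_h\rangle$. The factor $\zeta(x_E)$ changes by $O(h)$ between neighbors, so lemma~\ref{lem:test} gives $|L_h^*z_h|\le Ch^{r+1/2}\varrho_h$. As $|\xi|\le|e|+Ch^{r+1}$, this contribution is within the claimed bound. In the layer, $z_h=\zeta(x_E)q$. The volume and wall terms of \eqref{eq:ah} vanish there by \eqref{eq:b}, and the jumps of $z_h$ are at most $Ch^{r+1}\|\nabla\zeta\|_\infty$. This gives the second term of the bound.

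\emph{The part $\epsilon$.} By \eqref{eq:eps} and lemma~\ref{lem:cell},
\[
 |a_h(\epsilon,z)|\le Ch^{r+1}\|z\|_{L^1}
\]
for every $z\in V_h$ supported away from the layer. We apply this to $z_h-z'$, where $z'=\zeta(x_E)\pi(bf_\ell)$. Both functions equal $\zeta(x_E)q$ for $y\le\ell/2$, and both have $L^1$ norm $O(h^{r+1/2})$. Replacing $z_h$ by $z'$ therefore costs $O(h^{2r+3/2})$. Now write
\[
 z'=\zeta(x_E)\,bf_\ell+\zeta(x_E)\big(\pi(bf_\ell)-bf_\ell\big).
\]
The first summand is cellwise annihilated by $\cA$. Its jumps are $O(h\ell^r)$ on faces of total measure $O(\ell/h)$. It contributes $O(h^{r+1}\ell^{r+1})=O(h^{2r+3/2})$.

The second summand is supported on $O(\ell h^{-d})$ regular cells. On such a cell and its neighbors it equals
\[
 h^{r+1}\zeta(x_E)f_\ell^{(r+1)}(y_E)\,\eta_N\big((x-x_E)/h\big)+O(h^{r+2}\ell^{-2}),
\]
with $\eta_N$ extended periodically. The cellwise gradient of the remainder is $O(h^{r+1}\ell^{-2})$. By \eqref{eq:eps} and the definition of $\Phi$, this summand contributes
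\[
 h^{2r+1}\sum_Eh^d\Big[(\zeta\,\Phi u)(x_E)\,f_\ell^{(r+1)}(y_E)+O(h\ell^{-2})\Big]
 =h^{2r+1}\Big[-r!\int_\Gamma\zeta\,\Phi u+O(h/\ell+\ell)\Big].
\]
Here we replaced the Riemann sum by its integral and used $\int_0^\infty f_\ell^{(r+1)}\,dy=-r!$.
\end{proof}

\section{The order barrier}\label{sec:barrier}

Let $u$ be a smooth solution, let $u_h$ solve \eqref{eq:scheme}, and put $e=u_h-u$. We now let $\zeta$ depend on time as well, with compact support in a time interval $I$. The exact solution satisfies $(\partial_tu,z_h)+a_h(u,z_h)=0$. Hence
\begin{equation}\label{eq:balance}
 \int_Ia_h(e,z_h)\,dt=\int_I\big[(e,\partial_tz_h)+m_h(u_h,\partial_tz_h)-J_h(u_h,z_h)\big]\,dt .
\end{equation}
By lemma~\ref{lem:test}, the first term on the right is at most $Ch^{r+1/2}\int_I\int_\Omega\varrho_h|e|$. It remains to show that the closure cannot balance the moment flux.

\subsection{Energy-stable closures}

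Let $\Omega$ be a channel and let $\Sigma_h^0$ be the part of the layer at $\Gamma$. We assume
\begin{equation}\label{eq:exact}
 J_h(q,w)=0,\qquad |m_h(w,\mathbf 1_{\Sigma_h^0}q)|\le C_0h^r\|w\|_{L^1(\Sigma^0_h)}\qquad\forall w\in V_h .
\end{equation}
The first condition says that the steady polynomial $q$ is reproduced. The second holds if $m_h=0$, and also for ghost penalties, which vanish on polynomials. No bound on $J_h$ is required.

\begin{lemma}\label{lem:moment}
An energy-stable closure with \eqref{eq:exact} satisfies $J_h(w,z^0)=0$ for all $w\in V_h$.
\end{lemma}

\begin{proof}
This is the familiar fact that a dissipative operator and its adjoint have the same kernel. Let $b_h=a_h+J_h$. By \eqref{eq:b} we have $a_h(q,\cdot)=a_h(\cdot,q)=0$. For every real $t$,
\[
 0\le b_h(q+tw,q+tw)=t\,J_h(w,q)+t^2b_h(w,w).
\]
Thus $J_h(w,q)=0$ for all $w$. Since the walls are not coupled, $J_h(w,z^0)=J_h(\mathbf 1_{\Sigma_h^0}w,q)=0$.
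\end{proof}

\begin{theorem}[Order barrier]\label{thm:barrier}
Let $\Omega$ be a channel, and consider any energy-stable wall closure with \eqref{eq:exact}. For the steady solution $u=N$, any discrete initial value, any time interval $I$ and $1\le s\le\infty$,
\[
 \int_I\|u_h-u\|_{L^s(\Omega)}\,dt\ge c\,h^{\alpha(r,s)} .
\]
The constant depends on the closure only through $C_0$.
\end{theorem}

\begin{proof}
Take a nonzero $\zeta=\zeta(t)\ge0$. The term with $J_h$ in \eqref{eq:balance} vanishes by lemma~\ref{lem:moment}. On $\Sigma^0_h$ we have $|N|\le Ch^{r+1}$ and $\varrho_h\ge h^{-1/2}$. By \eqref{eq:exact},
\[
 |m_h(u_h,\partial_tz_h)|\le Ch^{r+1/2}\int_\Omega\varrho_h|e|+Ch^{2r+2}.
\]
We insert proposition~\ref{prop:flux} into \eqref{eq:balance} and use $\Phi u=\Phi(N)>0$. This gives
\begin{equation}\label{eq:weighted}
 \int_I\int_\Omega\varrho_h|e|\ge c\,h^{r+1/2}.
\end{equation}
H\"older's inequality completes the proof, because $h^{r+1/2}\ell^{1/s}=h^{\alpha(r,s)}$.
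\end{proof}

\begin{remark}
The layer carries only a fraction $O(h/\ell)$ of the weight $\varrho_h$. By \eqref{eq:weighted}, either the error on the \emph{uncut} cells is at least $ch^{r+1/2}$, or the error in the layer is larger than this by a factor of order $\ell/h$. The barrier is thus not an effect of tiny cells or of rounding.
\end{remark}

\begin{corollary}[Fully discrete schemes]\label{cor:rk}
In theorem~\ref{thm:barrier} let $m_h=0$, and apply a consistent explicit Runge--Kutta method with $\Delta t\le C_0h$. Each stage and each step may be followed by a map, possibly nonlinear, that changes only values in $\Sigma_h$ and preserves $\int_{\Sigma_h^0}\langle w,q\rangle$. Then for every $T>0$,
\[
 \max_{k\Delta t\le T}\|u_h^k-N\|_{L^s(\Omega)}\ge c\,h^{\alpha(r,s)} .
\]
\end{corollary}

\begin{proof}
Take $\zeta=1$. The additional maps do not change $(w,z^0)$. By lemma~\ref{lem:moment},
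\[
 (u_h^{k+1}-u_h^k,z^0)=-\Delta t\,a_h(\bar u^k,z^0),
\]
where $\bar u^k$ is a combination of stage values with weights that sum to one. With $\epsilon$ from the proof of proposition~\ref{prop:flux},
\[
 a_h(\bar u^k,z^0)=-r!\,h^{2r+1}\big(|\Gamma|\Phi(N)+o(1)\big)+(\bar u^k-N-\epsilon,L_h^*z^0).
\]
The function $L_h^*z^0$ is supported many cells away from the layer. There $N+\epsilon$ is an exact discrete steady state, since \eqref{eq:eps} has no remainder for $u=N$. As $\Delta t\le C_0h$, the stage deviations from this state are bounded by local averages of $|u_h^k-N-\epsilon|$. The last term is therefore at most $Ch^{r+1/2}\int\varrho_h|u_h^k-N|+O(h^{2r+3/2})$. Sum over $k$, apply lemma~\ref{lem:test} to the first and last time level, and use H\"older's inequality.
\end{proof}

SRD for DG schemes \cite{Giu,TWC} averages weighted $L^2$ projections onto polynomials, with weights that sum to one on each cell. It preserves all moments of degree at most $r$. Corollary~\ref{cor:rk} therefore applies to it with $J_h=0$.

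\subsection{General domains and solutions}

The barrier is not tied to the channel or to the solution $N$. In the local setting we use the structure that the usual stabilizations have.

\begin{definition}[Polynomially consistent closure]\label{def:consistent}
We call a closure polynomially consistent in $\cN$ if $J_h$ and $m_h$ are there sums of at most $C_0h^{1-d}$ forms $J_E$ and $m_E$ with the following properties. Each form depends only on the values in a patch $\omega_E$ of diameter at most $C_0h$ in the layer, and
\[
 |J_E(w,z)|+h^{-1}|m_E(w,z)|\le C_0h^{d-1}\|w\|_{L^\infty(\omega_E)}\|z\|_{L^\infty(\omega_E)} .
\]
Both forms vanish if $z=q$. They also vanish if $w$ is a single polynomial in $(P^r)^m$ that satisfies the wall condition on $\{y=0\}$.
\end{definition}

\begin{theorem}\label{thm:local}
In the local setting, let the closure be polynomially consistent. Let $u$ be a solution that is smooth up to the wall in $\cN\times I$, and suppose that $\Phi u$ does not vanish identically on $(\Gamma\cap\cN)\times I$. Then, for any discrete initial value,
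\[
 \int_I\|u_h-u\|_{L^\infty(\Omega\cap\cN)}\,dt\ge c\,h^{r+1/2}.
\]
\end{theorem}

\begin{proof}
Choose $\zeta$ with $\int_I\int_\Gamma\zeta\,\Phi u\ne0$. Let $Q_E$ be the Taylor polynomial of degree $r$ of $u$ at a wall point $x'_E$ nearest to $\omega_E$. It satisfies the wall condition, because the wall is flat and $B$ is constant. Hence
\[
 J_E(u_h,z_h)=J_E\big(u_h-Q_E,\;z_h-\zeta(x'_E)q\big).
\]
On $\omega_E$ the second argument is $O(h^{r+1})$. The first is at most $\|e\|_{L^\infty(\Omega\cap\cN)}+Ch^{r+1}$. The same holds for $m_E(u_h,\partial_tz_h)$. So the closure terms in \eqref{eq:balance} are bounded by $Ch^{r+1}\|e\|_{L^\infty(\Omega\cap\cN)}+Ch^{2r+2}$. Proposition~\ref{prop:flux} and $\|\varrho_h\|_{L^1}\le C$ give the claim.
\end{proof}

\subsection{Finite volume schemes}

FV schemes need not be energy stable, but they conserve mass. This already yields a barrier. Consider advection in a channel and a scheme in flux form with zero flux through the walls. The fluxes within distance $C_0h$ of the walls are arbitrary and may be nonlinear. All other fluxes are given by a fixed linear stencil, for which the scheme is $\partial_tu_h+L_hu_h=0$. We assume that this operator has the exact order $k\ge1$ in the direction $\nu$. This means that $hL_h$ multiplies the grid function $e^{\mathrm i\theta y/h}$ by
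\[
 \mu(\mathrm i\theta)^{k+1}+O(\theta^{k+2}),\qquad\mu\ne0 .
\]

\begin{theorem}\label{thm:fv}
Let $u=y^k$, and let $\pi u$ denote its cell averages. For any discrete initial value, any time interval $I$ and $1\le s\le\infty$,
\[
 \int_I\|u_h-\pi u\|_{L^s(\Omega)}\,dt\ge c\,h^{\frac k{k+1}(k+\frac1s)} .
\]
\end{theorem}

\begin{proof}
Put $\lambda=h^{k/(k+1)}$ and $z=\chi(y_E/\lambda)$ on each cell. Only fluxes through faces where $z$ jumps enter $\frac d{dt}(u_h,z)$, and these are given by the interior stencil. Thus $\frac d{dt}(u_h,z)=-(u_h,L_h^*z)$. The function $L_h^*z$ is supported in $\lambda/2\le y\le3\lambda$. By (T) and $h^k=\lambda^{k+1}$,
\[
 L_h^*z=\mu(-1)^{k+1}\chi^{(k+1)}(y_E/\lambda)+O(h/\lambda).
\]
Since $\int_0^\infty t^k\chi^{(k+1)}(t)\,dt=(-1)^{k+1}k!$, we obtain $(\pi u,L_h^*z)=\mu\,k!\,|\Gamma|\,h^k(1+o(1))$. Multiply the equation by a bump function in time and integrate. As $z$ and $L_h^*z$ are bounded, this gives
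\[
 \lambda^{k+1}\le C\int_I\int_{\{y\le3\lambda\}}|u_h-\pi u|\le C\lambda^{1-1/s}\int_I\|u_h-\pi u\|_{L^s}\,dt. \qedhere
\]
\end{proof}

\begin{example}
The upwind scheme with central slopes has the one-dimensional symbol
$\beta(1-e^{-\mathrm i\theta})(1+\frac{\mathrm i}2\sin\theta)=\beta\big(\mathrm i\theta-\frac1{12}(\mathrm i\theta)^3+O(\theta^4)\big)$ for $\beta>0$. The terms shown are the same for $\beta<0$. In two dimensions this gives $k=2$ and $|\mu|=\frac1{12}|\beta|\,|\nu_1\nu_2(\nu_1^2-\nu_2^2)|$. Unless the wall follows a grid line or a diagonal, no conservative treatment of the cut cells gives this scheme a pointwise order above $\frac43$.
\end{example}

\section{Sharpness of the barrier}\label{sec:sharp}

Let $d=2$, and let the channel have the period $\bk=(k_1,k_2)\in\Z^2$ with $k_1k_2\ne0$. We assume that the second wall contains an integer point and that the grid offset is a fixed multiple of $h$. We use the plain cut-cell mesh with the space $\V$ on every cell and $m_h=0$. The mesh is invariant under the shift by $h\bk$ and has finitely many cell shapes. In this section constants may depend on these shapes. We treat two cases from example~\ref{ex:systems}:
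\begin{itemize}
\item[(A)] advection with the upwind flux and any $r\ge0$;
\item[(W)] the wave equation with the Lax--Friedrichs flux and $r\le1$.
\end{itemize}
In both cases $|w|_S^2:=a_h(w,w)$ is equivalent to the sum of the squared $L^2$ norms of all jumps, together with that of $v\cdot n$ on the walls in case (W). The wall terms in \eqref{eq:ah} and \eqref{eq:ibp} contain the normal velocity of $z$ and of $w$, respectively, as a factor.

Let $\cI$ be a set of cut cells, let $\omega_E$ consist of $E$ and its neighbors, and define
\[
 \osc(w)^2=\sum_{E\in\cI}\min_Q\|w-Q\|_{L^2(\omega_E)}^2 .
\]
Here $Q$ ranges over the elements of $(P^r)^m$ that satisfy the condition on the adjacent wall. We assume that $J_h$ is invariant under the shift by $h\bk$ and that
\begin{equation}\label{eq:D}
 |J_h(w,z)|\le Ch^{-1}\osc(w)\osc(z),\qquad |w|_S^2+h^{-1}\osc(w)^2\le C|w|_h^2,
\end{equation}
where $|w|_h^2:=a_h(w,w)+J_h(w,w)$. The unstabilized scheme satisfies this with $\cI=\emptyset$. Any such closure satisfies the hypotheses of theorem~\ref{thm:barrier}.

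We first describe the discrete functions $w$ that are continuous and satisfy $\cA w=0$ on a face-connected set of cells.
\begin{itemize}
\item In case (A), $w$ is on each cell a polynomial in $y$ of degree at most $r$. Since $y$ is not constant on any internal face, it is the same polynomial on all cells.
\item In case (W), $p$ is constant. The velocity is affine on each cell, because $\nabla\cdot v=0$ excludes bilinear terms. By continuity, $\partial_2v$ is constant along rows of cells and $\partial_1v$ is constant along columns.
\end{itemize}
In particular, the left and right kernels of $a_\#$ on $\V$ consist of the constants.

On the unit grid, let $\cJ w$ assign to each cell the jumps of $w$ on its right and upper faces. Let $\hat L(\theta)$ and $\hat\cJ(\theta)$, $\theta\in\R^2$, be the symbols of $L_1$ and $\cJ$.

\begin{lemma}\label{lem:corrector}
There is a matrix polynomial $M(\theta)$ with $\hat LM-\hat\cJ^*=O(|\theta|^{r+1})$.
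\end{lemma}

\begin{proof}
Let $P(\theta)$ be the orthogonal projection of $\V$ onto $\{\pi(ae^{\mathrm i\theta\cdot x}):a\in\mathbb C^m\}$. It is analytic near $0$, and the range of $P(0)$ is the kernel of both $\hat L(0)$ and $\hat L(0)^*$. So $(1-P)\hat L$ is invertible on the range of $1-P$ for small $\theta$. Define an analytic $M$ by $PM=0$ and $(1-P)(\hat LM-\hat\cJ^*)=0$.

The projection error of $ae^{\mathrm i\theta\cdot x}$ is $O(|\theta|^{r+1})$, and $\cA$ maps this function to one of the same form. Hence $\hat\cJ P$ and $(1-P)\hat L^*P$ are $O(|\theta|^{r+1})$. Taking adjoints gives $P(\hat LM-\hat\cJ^*)=O(|\theta|^{r+1})$. Finally, replace $M$ by its Taylor polynomial of degree $r$.
\end{proof}

Let $\delta w=(w(\cdot+h\bk)-w)/h$, and put $|w|_*^2=|w|_S^2+h\|\cA w\|^2$, with $\cA$ applied cellwise. We use the one-dimensional Sobolev inequality along the wall. For a periodic sequence $Y_j$ of length $1/h$ in a seminormed space, it reads
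\begin{equation}\label{eq:sob}
 \max_j|Y_j|^2\le Ch\sum_j\big(|Y_j|^2+h^{-2}|Y_{j+1}-Y_j|^2\big).
\end{equation}

\begin{lemma}\label{lem:gn}
For $w\in V_h$ let $X(w)^2=\sum_{j=0}^2(\|\delta^jw\|^2+|\delta^jw|_*^2)$. Then $\|w\|_{L^\infty}\le C\ell^{-1/2}X(w)$.
\end{lemma}

\begin{proof}
Let $\bm=\pm(0,k_2)$ and $\Delta w=w(\cdot+h\bm)-w$. Call a cell \emph{far} if its distance from the walls is at least $C_1h$, with $C_1$ large. Around a far cell $E$ take a sufficiently large, fixed square $\omega$ of uncut cells.

If $|w|_*$ and $\delta w$ vanish on $\omega$, then $\Delta^{r+1}w=0$ on $E$. This is clear in case (A) and for $r=0$. In case (W) with $r=1$, the condition $\delta w=0$ makes $\partial_2v$ equal on rows that are $k_2$ apart. So $\partial_2\Delta v=0$ and $\Delta^2v=0$. Finite dimensionality and scaling now give
\begin{equation}\label{eq:diff}
 \|\Delta^{r+1}w\|_{L^2(E)}^2\le C\big(h|w|_{*,\omega}^2+h^2\|\delta w\|^2_{L^2(\omega)}\big).
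\end{equation}

Fix a far cell $E$, and choose the sign of $\bm$ to point away from the nearer wall. Let $n_0=\lceil\ell/h\rceil$, and let $w_i\in\V$ be the rescaled polynomial of $w$ on $E+ih\bm$, $0\le i\le n_0+r+1$. We apply \eqref{eq:sob} to the translates of this column by multiples of $h\bk$, and we use \eqref{eq:diff} for $w$ and $\delta w$. This yields
\[
 \sum_i|w_i|^2\le Ch^{-1}X(w)^2,\qquad \sum_i|\Delta^{r+1}w_i|^2\le CX(w)^2 .
\]
The sequence $w_i$ differs from its interpolating polynomial at $i=0,\dots,r$ by at most $Cn_0^{r+1/2}(\sum_i|\Delta^{r+1}w_i|^2)^{1/2}$. The maximum of this polynomial is bounded by a constant times its root mean square. Hence
\[
 |w_0|^2\le C\big(n_0^{-1}h^{-1}+n_0^{2r+1}\big)X(w)^2\le C\ell^{-1}X(w)^2,
\]
where we used $(\ell/h)^{2r+2}=1/h$.

Now let $E$ be a cell that is not far, and let $\omega$ be a sufficiently large patch of diameter $O(h)$ around it. Every row and column near $E$ reaches a far cell of $\omega$ through faces of positive length. By the description above, $w$ vanishes on $E$ if $|w|_{*,\omega}=0$ and $w=0$ on the far cells of $\omega$. Since there are finitely many shapes, $\|w\|_{L^\infty(E)}$ is bounded by a constant times the maximum over the far cells plus $Ch^{-1/2}|w|_{*,\omega}$. By \eqref{eq:sob}, the last term is at most $CX(w)$.
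\end{proof}

\begin{theorem}[Sharpness]\label{thm:sharp}
Assume (A) or (W), and \eqref{eq:D}. Let $u$ be a smooth solution on $\overline\Omega\times[0,T]$, and let $u_h(0)=\pi u(0)$. Then for $2\le s\le\infty$,
\[
 \Big(\int_0^T\|u_h-u\|_{L^s(\Omega)}^2\,dt\Big)^{1/2}\le Ch^{\alpha(r,s)} .
\]
\end{theorem}

\begin{proof}
Put $\varepsilon=h^{r+1/2}\ell^{1/2}=h^{\alpha(r,2)}$, so that $h^{r+1}\le\varepsilon$. By H\"older's inequality it suffices to treat $s=2$ and $s=\infty$.

\emph{An approximate solution.} The residual of $\pi u$ in \eqref{eq:scheme}, tested with $w$, is
\[
 a_h(\pi u-u,w)+J_h(\pi u,w).
\]
The second term is at most $Ch^{r+1}|w|_h$, by \eqref{eq:D} and $\osc(\pi u)\le Ch^{r+3/2}$. The first consists of face and wall terms only. Away from the walls it is represented by the function $h^r\cJ^*F$. Here $F(x_E,t)$ is $h^{-r-1}$ times the numerical flux of $\pi u-u$ on the right and upper faces of $E$, projected onto the polynomial traces. By moving the grid we regard $F$ as a smooth function of $x_E$ and $t$. Its derivatives are bounded uniformly in $h$, since they are the same expressions for the derivatives of $u$.

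Let $\vartheta(y)$ be a smooth cutoff that vanishes within distance $\ell$ of the walls and equals one beyond $2\ell$. We weight each face term by $\vartheta$ and $1-\vartheta$. The terms with $1-\vartheta$ lie on faces of total length $O(\ell/h)$, so together with the wall terms they are at most $C\varepsilon|w|_S$. To remove the others, put
\[
 g=h^{r+1}\operatorname{Re}\big[M(-\mathrm ih\nabla)(\vartheta F)\big](x_E)\quad\text{on each cell }E .
\]
This function vanishes near the walls, and $|g|+|\partial_tg|\le Ch^{r+1}$. By lemma~\ref{lem:corrector} and (T), the difference $L_hg-h^r\cJ^*(\vartheta F)$ is $O(h^{2r+1}\ell^{-r-1})$ within distance $3\ell$ of the walls and $O(h^{2r+1})$ elsewhere. Its $L^2$ norm is $O(\varepsilon)$. The residual $\rho\in V_h$ of $\tilde u=\pi u-g$ therefore satisfies
\begin{equation}\label{eq:rho}
 |(\rho,w)|\le C\varepsilon\big(\|w\|+|w|_h\big),\qquad\text{and hence}\qquad\|\rho\|\le Ch^{-1/2}\varepsilon .
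\end{equation}
The construction is linear in $u$ and commutes with $\partial_t$ and $\delta$. So \eqref{eq:rho} also holds for $\delta^j\rho$ and $\partial_t\delta^j\rho$, $j\le2$.

\emph{Energy estimates.} Write $u_h-\tilde u=\xi+\xi'$. Here $\xi'$ solves \eqref{eq:scheme} with initial value $g(0)$, and $\xi$ solves it with right-hand side $-\rho$ and initial value zero. Energy stability gives $\|\xi'\|+\|\delta\xi'\|\le Ch^{r+1}$. By \eqref{eq:sob} and an inverse estimate, $\|\xi'\|_{L^\infty}\le Ch^{r+1/2}$.

Testing with $\xi$ and using \eqref{eq:rho}, we get
\[
 \max_{[0,T]}\|\xi\|^2+\int_0^T|\xi|_h^2\,dt\le C\varepsilon^2 .
\]
This proves the claim for $s=2$. The same estimate applies to $\partial_t\xi$, whose initial value is $-\rho(0)$. It gives $\|\partial_t\xi\|\le Ch^{-1/2}\varepsilon$. Following Johnson and Pitk\"aranta \cite{JP}, we next test with $\cA\xi\in V_h$. By \eqref{eq:ibp}, \eqref{eq:D} and inverse estimates,
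\[
 \|\cA\xi\|\le\|\partial_t\xi\|+\|\rho\|+Ch^{-1/2}|\xi|_h .
\]
Thus $\int_0^T|\xi|_*^2\,dt\le C\varepsilon^2$. All of this holds for $\delta\xi$ and $\delta^2\xi$ as well. Lemma~\ref{lem:gn} now gives
\[
 \int_0^T\|\xi\|_{L^\infty}^2\,dt\le C\ell^{-1}\varepsilon^2=Ch^{2r+1}.
\]
Since $\|\tilde u-u\|_{L^\infty}\le Ch^{r+1}$, the claim follows for $s=\infty$.
\end{proof}

\section{Application to the DoD stabilization}\label{sec:dod}

We consider the semi-discrete scheme of \cite[Definition~7]{BEMPR} for the wave equation in two dimensions. We use $\V=(P^r)^3$, the reflecting propagation forms of \cite[Example~2]{BEMPR} and Lax--Friedrichs dissipation. As in that paper, the set $\cI$ of small cells is defined by a fixed threshold for the volume fraction, and no two small cells are neighbors.

Let us recall the stabilization. For $E\in\cI$ with faces $\gamma_1,\dots,\gamma_{K_E}$, let $w_E$ and $w_i$ be the polynomials of $w$ on $E$ and on its $i$-th neighbor, extended to the plane. For a pair $(i,j)$ in which $\gamma_i$ is the wall, $w_i$ stands for the mirrored polynomial $(p_j,\,v_j-2(v_j(x^\perp)\cdot n)n)$, where $x^\perp$ is the foot point of $x$ on the wall line. Put $\bar w=\frac12(w_i+w_j)$. Then $m_h=0$ and $J_h=\sum_{E\in\cI}J_E$, with $J_E=\eta_E(\sum_{i<j}J_{ij}-F_E)$. Here $0\le\eta_E<1$, the form $F_E$ collects the terms of \eqref{eq:ah} on $\partial E$, and
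\begin{align*}
 J_{ij}(w,z)={}&P_{ij}(\bar w,z_E-z_j)+P_{ji}(\bar w,z_E-z_i)+\frac16\int_{\partial E}\langle w_i-w_j,z_i-z_j\rangle\\
 &+\frac2{K_E(K_E-1)}\sum_{a\in\{E,i,j\}}o_a\int_E\big(\langle\bar w-w_a,\cA z_a\rangle+\langle\cA\bar z,w_a\rangle\big).
\end{align*}
The weights are $o_E=-1$ and $o_i=o_j=\frac12$. The forms $P_{ij}$ are fixed combinations of the face integrals $\int_{\gamma_k}\langle A_n\cdot,\cdot\rangle$, with $\sum_{i\ne j}P_{ij}=\int_{\gamma_j}\langle A_n\cdot,\cdot\rangle$. If $\gamma_i$ is the wall, then $P_{ji}=\frac1{K_E-1}\int_{\gamma_i}\langle A_n\cdot,\cdot\rangle$, and $z_i$ is omitted from its argument. By \cite[Proposition~2]{BEMPR} the central terms conserve energy, so that
\begin{equation}\label{eq:dodenergy}
 |w|_h^2=|w|_S^2+\sum_{E\in\cI}\eta_E\Big(\frac16\sum_{i<j}\|w_i-w_j\|_{L^2(\partial E)}^2-|w|_{S,\partial E}^2\Big).
\end{equation}

\begin{lemma}\label{lem:dod}
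Along a flat wall, this closure is polynomially consistent for every $r$. In the setting of section~\ref{sec:sharp}, with $r\le1$ and a fixed ratio $\Delta t/h$ in the definition of $\eta_E$, it satisfies \eqref{eq:D}.
\end{lemma}

\begin{proof}
Let $Q\in(P^r)^3$ satisfy the wall condition. It is then invariant under mirroring. If $w=Q$, the terms with $P_{ij}$ add up to $F_E(Q,z)$, and the other terms vanish because the weights $o_a$ sum to zero; compare \cite{BEGM2}. If $z=Q$, the volume integrand is $\langle\bar w,\cA Q\rangle$, which again drops out. Only wall integrals remain, and each contains the normal velocity of $Q$ as a factor. Hence $J_E(Q,\cdot)=J_E(\cdot,Q)=0$.

The neighbors of $E$ are not small, so their polynomials extend boundedly to $E$ and its foot points. The cell $E$ is convex, so Markov's inequality gives $\int_E|\nabla z_E|\le Ch\|z_E\|_{L^\infty(E)}$. This proves the bound in definition~\ref{def:consistent}. For finitely many shapes, the first part of \eqref{eq:D} follows as well.

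For the second part we may drop cells with $\eta_E=0$ from $\cI$. The remaining $\eta_E$ take finitely many values in $(0,1)$. By \eqref{eq:dodenergy}, $|w|_h$ controls $|w|_S$ and all $\|w_i-w_j\|_{L^2(\partial E)}$. Suppose that these quantities vanish at $E$. As $r\le1$, all $w_i$ are then one polynomial. It agrees with $w_E$ on two faces that are not collinear, so it equals $w_E$, and it satisfies the wall condition. Finite dimensionality and scaling give the bound on $\osc(w)$.
\end{proof}

\begin{corollary}\label{cor:dod}
In the channel of section~\ref{sec:sharp}, the DoD scheme with $r=1$ converges for smooth solutions with order $\frac32$ in $L^2(0,T;L^\infty)$ and with order $\frac{15}8$ in $L^2(0,T;L^2)$. Neither order can be improved.
\end{corollary}

\begin{proof}
Combine lemma~\ref{lem:dod} with theorems~\ref{thm:barrier} and~\ref{thm:sharp}.
\end{proof}

\begin{example}[The rotated square]
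Let $r=1$ and write $U_{ij}=\partial_i\partial_jU$. On $K$,
\[
 \eta_U=-U_{12}x_1x_2-\frac12\sum_iU_{ii}\Big(x_i^2-\frac1{12}\Big).
\]
Testing the cell problem with $x_i$ gives $W_U=\eta_U+\frac16\sum_iA_iU_{ii}x_i$. From \eqref{eq:ibp} we obtain
\[
 \Phi u=\frac{\nu_1\nu_2}{12}\,\tau\cdot\partial_1\partial_2v+\frac1{72}\sum_{i=1}^2\nu_i^2\tau_i\,\partial_i^2v_i .
\]
In Test~1 of \cite{BEMPR}, the domain is a unit square rotated by $35^\circ$. In its own coordinates the velocity is
\[
 v=a(t)\big(\sin(\pi\hat x_1)\cos(\pi\hat x_2)\,\tau+\cos(\pi\hat x_1)\sin(\pi\hat x_2)\,\nu\big),\qquad a(t)=-\pi\big(\cos(\sqrt2\pi t)+\sin(\sqrt2\pi t)\big).
\]
At the midpoint of the side $\hat x_2=0$ we have $\partial_i\partial_jv=-\pi^2a\,(\delta_{ij}\tau+(\tau_i\nu_j+\tau_j\nu_i)\nu)$, and hence
\[
 \Phi u=-\frac{\pi^2}{18}\,a(t)\,\nu_1^2\nu_2^2 .
\]
This vanishes only at isolated times. By theorem~\ref{thm:local} and lemma~\ref{lem:dod}, the semi-discrete scheme with Lax--Friedrichs dissipation satisfies $\int_I\|u_h-u\|_{L^\infty}\,dt\ge ch^{3/2}$ in this test, on every time interval and in exact arithmetic. The measured rate of about $1.6$ is close to this limit.
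\end{example}

\section{Conclusions}

We have shown that a dissipative DG scheme on a Cartesian grid loses half an order in the maximum norm at an oblique wall, whichever consistent and energy-stable method is used on the cut cells. This answers the question raised in \cite{BEMPR}. The loss is fundamental, and it occurs for every polynomial degree. A smaller loss of $\frac1{4r+4}$ occurs in $L^2$, where it is easily overlooked in a convergence table. A method of full order must change the scheme beyond a layer of a few cells, or give up energy stability in the sense of definition~\ref{def:closure}. For FV schemes the same mechanism is driven by conservation of mass.

Our results concern flat walls and do not cover the central flux. The matching upper bounds are proved for two-dimensional channels with rational slope, and for the wave equation only for $r\le1$. Upper bounds for curved walls and for the wave equation with higher degrees remain open, as does the sharpness of the FV barrier.

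\end{document}
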